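\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact stretched-exponential relaxation from elastic interactions in a liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Kohlrausch law from the elastic interaction between local relaxation events. For irreversible activated events with a single bare barrier, coupled by the sign-changing Eshelby field, we prove that stress relaxes as a stretched exponential with $\beta=T/(T+T_0)$, where $T_0$ is given in closed form by the elastic constants and the event strains. The proof involves no mean-field approximation and holds at any coupling strength. We also obtain the relaxation time, and the return to exponential decay caused by a finite range of interaction.
\end{abstract}

\maketitle

A hot liquid forgets a perturbation exponentially. In supercooled liquids and glasses, the relaxation function is instead close to $\exp(-(t/\tau)^\beta)$ with $0<\beta<1$, and $\beta$ tends to fall on cooling \cite{kohl,dyre,ngai,phillips}. This stretched-exponential relaxation (SER) is found in systems with little chemistry in common, so it is natural to seek its origin in a property that they share. One such property is that they are elastic at times shorter than $\tau$.

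Trachenko proposed that this property is sufficient \cite{tra}. In his feed-forward mechanism, each local relaxation event (LRE) loads the regions that have not yet relaxed and raises their activation barriers. In reduced time, the fraction $q$ of completed events obeys
\begin{equation}
\frac{{\rm d}q}{{\rm d}t}=(1-q)\exp(-\alpha q)
\label{old}
\end{equation}
where $\alpha$ measures the interaction. This equation was later extended to compressed relaxation and remains the working form of the theory \cite{tz,review}. Its link to SER, however, is a numerical fit. It gives no formula for $\beta$, and its solution is a simple exponential once $1-q\ll1/\alpha$. Elastoplastic models of liquids keep the full elastic field, and have been studied by simulation and scaling arguments \cite{ozawa,tahaei}. Effective-medium theory takes a distribution of barriers as its input \cite{schir}. To our knowledge, SER has not been derived from the interacting dynamics of elastic events.

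In this paper, we give such a derivation. We keep the physical picture of Ref.~\cite{tra}, use the true elastic field of an event, and treat the many-body problem without a closure approximation. We prove that relaxation is stretched-exponential, and calculate $\beta$ and $\tau$.

The picture goes back to Orowan \cite{orowan} and Goldstein \cite{gold}, who observed that the stress shed by a rearranging region has to be carried by others. Eq.~(\ref{old}) follows if every event adds a stress $\propto1/r^3$ of the same sign in all directions. The sum of these stresses, and hence $\alpha$, then grows as the logarithm of the interaction range. It is well known, however, that the field of a local rearrangement has zero angular average \cite{eshelby}, so that the logarithm cancels in the mean. We will see that it survives in the fluctuations, and that these produce SER.

We begin by defining the model. Regions of volume $v$ occupy a periodic cubic lattice of $L^3$ sites with spacing $d_0$. Each region $j$ relaxes once, acquiring a traceless strain $\varepsilon_j$. (A uniform dilation of a spherical region creates no pressure outside it.) At distance $r$ in direction ${\bf n}$, the event creates the pressure \cite{eshelby}
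\begin{equation}
p=\frac{Gv(1+\nu)}{2\pi(1-\nu)}\,
\frac{{\bf n}\cdot\varepsilon_j\cdot{\bf n}}{r^3}
\end{equation}
where $G$ is the shear modulus and $\nu$ is Poisson's ratio. As in Ref.~\cite{tra}, the barrier of a region is $V_0+q_a\Delta p$. Here $q_a$ is the activation volume and $\Delta p$ is the total pressure from earlier events within a distance $Dd_0$. In Ref.~\cite{tra} this range is set by the distance that sound travels in the relaxation time, and grows rapidly on cooling. We treat $D$ as a free parameter, $1\le D<L/2$. Since a barrier cannot be negative, we do not let it fall below a floor $V_{\min}$, which may have any value from 0 to $V_0$.

The strains are independent and have a common distribution with compact support. We assume that a ball of radius $\delta\le1$ about any point of the support has probability at least a constant times a fixed power of $\delta$. This holds, for example, for finitely many possible strains, or for orientations with a density bounded below. The distribution may be biased towards the applied stress.

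We measure distance in units of $d_0$ and time in units of $\tau_1=\tau_0\exp(V_0/k_BT)$, where $\tau_0$ is the vibration period. Let
\begin{equation}
\xi_j=\frac{J\varepsilon_j}{k_BT},\qquad
J=\frac{q_aGv(1+\nu)}{2\pi(1-\nu)d_0^3}
\end{equation}
and let $K({\bf r})=({\bf n}\otimes{\bf n}-I/3)/r^3$ for $0<r\le D$, with $K=0$ otherwise. We denote by $U$ the set of unrelaxed regions, initially the whole lattice. A region $i\in U$ relaxes at the rate
\begin{equation}
w_i=\min(W,e^{-x_i}),\quad x_i=\sum_{j\notin U}K(i-j):\xi_j
\label{rate}
\end{equation}
where $W=\exp((V_0-V_{\min})/k_BT)\ge1$.

Let $u(t)=1-q(t)$ be the probability that a given region is unrelaxed, and let $\ell=-\ln u$. The strain of a region has no effect before that region relaxes, and so is independent of its waiting time. At fixed sample shape, the mean stress still to be relaxed is therefore $2G(v/d_0^3)\langle\varepsilon\rangle u(t)$, where $\langle\cdot\rangle$ averages over strains and histories. Thus $u$ is the stress relaxation function.

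The central quantity is the largest barrier shift that an event can produce in a given direction, $h({\bf n})=\max{\bf n}\cdot\xi\cdot{\bf n}$, with the maximum taken over the support. We define
\begin{equation}
\theta=\frac{T_0}{T}=\frac13\int h\,{\rm d}\Omega,\qquad
\beta=\frac1{1+\theta}=\frac{T}{T+T_0}
\label{beta}
\end{equation}
Each ${\bf n}\cdot\xi\cdot{\bf n}$ has zero angular average, so $\theta\ge0$, with equality only if all events are identical.

Our first result is that for all $t\ge1$, $D$ and $L$,
\begin{equation}
\frac1C\left(t^\beta+\frac{t}{D^{3\theta}}\right)\le\ell(t)\le
C\left(t^\beta+\frac{t}{D^{3\theta}}\right)
\label{main}
\end{equation}
Here and below, $C$ denotes positive constants that may depend on $W$ and on the distribution of $\xi$, but not on $t$, $D$ or $L$.

Our second result fixes the coefficient. Suppose that $\theta>0$ and that $h\ge0$ in all directions. The latter is true if events can have any orientation or can be arbitrarily weak. Let $t\to\infty$ with $D/t^{\beta/3}\to\infty$ and $D\le t^m$, where $m$ is any fixed number. The last condition includes all distances that sound can cover in time $t$. Then, uniformly in $L$ and in the original time units,
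\begin{equation}
\begin{split}
u(t)&=\exp\left[-(t/\tau)^\beta\,(1+o(1))\right]\\
\tau&=\tau_0\,\beta(1-\beta)^{(1-\beta)/\beta}
\exp\left(\frac{V_0+V_1}{k_BT}\right)
\end{split}
\label{sharp}
\end{equation}
The energy $V_1$ is given in Eq.~(\ref{chi}) below. Neither $\beta$ nor $\tau$ depends on $V_{\min}$.

The derivation uses two properties of the elastic field. The first is that favourable contributions add up to a logarithm. Because $h$ is Lipschitz, $h({\bf n})/r^3$ varies by $O(r^{-4})$ across a lattice cell, and comparison with the integral gives
\begin{equation}
\sum_{0<|j|\le R}\frac{h({\bf n}_j)}{|j|^3}=3\theta\ln R+b+O(1/R)
\label{log}
\end{equation}
where ${\bf n}_j=j/|j|$ and $b$ is a constant.

The second property is that no logarithm appears in the mean square. For any tensors $f_j$,
\begin{equation}
\sum_i\Big(\sum_jK(i-j):f_j\Big)^2\le C\sum_j|f_j|^2
\label{cz}
\end{equation}
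and the same holds, with a uniform constant, if $K$ is restricted to $r>R$. This is the Calder\'on--Zygmund inequality \cite{cz}. To verify it, we need only bound the Fourier transform of $K$ at each wave vector ${\bf k}$ in the Brillouin zone. By cubic symmetry, $K$ sums to zero over each sphere of lattice points. In the terms with $r\le1/k$, we may therefore replace $e^{i{\bf k}\cdot{\bf r}}$ by $e^{i{\bf k}\cdot{\bf r}}-1$, which bounds their total by $Ck\sum_{r\le1/k}r^{-2}\le C$. We sum the other terms by parts along the axis on which ${\bf k}$ has its largest component. This gives a factor of at most $C/k$, times the total variation of the truncated kernel along that axis. The variation, including the jumps at the boundaries, is at most $Ck$, and Eq.~(\ref{cz}) follows.

We now show that relaxation is no slower than stated in Eq.~(\ref{main}). We write $x_i=X_i-Y_i$, where
\begin{equation}
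X_i=\sum_jK(i-j):\xi_j,\quad Y_i=\sum_{j\in U}K(i-j):\xi_j
\end{equation}
The final shift $X_i$ is a sum of independent terms, and all dynamical correlations are contained in $Y_i$. Eq.~(\ref{cz}) and the Cauchy--Schwarz inequality give
\begin{equation}
\sum_{i\in U}|Y_i|\le C|U|
\label{Y}
\end{equation}
for {\it every} set $U$, however it is correlated with the strains. This is why no closure is needed.

Let $N=\langle|U|\rangle$, and let $\overline f=\langle\sum_{i\in U}f_i\rangle/N$ be the average over unrelaxed regions. With $f^+=\max(f,0)$, we have $w_i\ge\exp(-X_i^+-|Y_i|)$. Jensen's inequality and Eq.~(\ref{Y}) then give
\begin{equation}
-\frac{{\rm d}\ln N}{{\rm d}t}=\overline w\ge\frac1C\exp\left(-\overline{X^+}\right)
\label{jensen}
\end{equation}
Jensen's inequality also gives, for any random variables $f_i$ and any $s>0$,
\begin{equation}
\overline{f^+}\le\frac1s\ln\Big(\frac1N\sum_i\left\langle1+e^{sf_i}\right\rangle\Big)
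\label{cher}
\end{equation}

We therefore need the generating function
\begin{equation}
\Phi(s)=\ln\langle e^{sX_0}\rangle=\sum_{0<|j|\le D}\phi({\bf n}_j,s/|j|^3)
\end{equation}
where $\phi({\bf n},z)=\ln\langle\exp(z\,{\bf n}\cdot\xi\cdot{\bf n})\rangle$. For $|j|^3\le s$, we use $\phi\le zh$ and Eq.~(\ref{log}). For $|j|^3>s$, we use $\phi\le z\,{\bf n}\cdot\langle\xi\rangle\cdot{\bf n}+Cz^2$. The linear terms cancel on each sphere, and the quadratic terms sum to at most $Cs$. Hence, for $s\ge1$,
\begin{equation}
\Phi(s)\le s\left[\theta\ln\min(s,D^3)+C\right]
\label{phi}
\end{equation}
Setting $f=X$, $N=L^3u$ and $s=1+\ell$ in Eq.~(\ref{cher}), and using Eq.~(\ref{jensen}), we obtain
\begin{equation}
\frac{{\rm d}\ell}{{\rm d}t}\ge\frac1C\left[\min(1+\ell,D^3)\right]^{-\theta}
\label{new}
\end{equation}

Eq.~(\ref{new}) takes the place of Eq.~(\ref{old}). The barrier term $\alpha q$, which saturates early, is replaced by $\theta\ln[1-\ln(1-q)]$, which keeps growing until $\ell$ reaches $D^3$. Integration gives both $(1+\ell)^{1+\theta}\ge1+t/C$ and $\ell\ge tD^{-3\theta}/C$. This proves the left inequality in Eq.~(\ref{main}). It also shows that
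\begin{equation}
\int_0^\infty u\,{\rm d}t\le C
\label{mean}
\end{equation}

Next, we show that relaxation really is this slow. A large $X_0$ is not enough, because the region could relax before its barrier has been built. We must exhibit histories in which it survives, and estimate their probability. For this we use the standard entropy inequality \cite{kl}. For two probability laws $P$ and $Q$ and any event $A$,
\begin{equation}
-\ln P(A)\le\frac{H+\ln2}{Q(A)}
\label{ent}
\end{equation}
where $H$ is the entropy of $Q$ relative to $P$. If regions relax at rates $a_i$ under $Q$ and $w_i$ under $P$, then
\begin{equation}
H=H_\xi+\int_0^t\Big\langle\sum_{i\in U}\Big(a_i\ln\frac{a_i}{w_i}-a_i+w_i\Big)\Big\rangle_Q{\rm d}t'
\label{H}
\end{equation}
where $H_\xi$ is the relative entropy of the strains.

Let $B$ be the ball $|j|\le R$, with $1\le R\le D$. We take a {\it reference} system on the whole lattice and add a second copy of the regions in $B$, with new strains. The copy, together with the reference regions outside $B$, forms the {\it composite} system. Reference regions inside $B$ always relax at the rates (\ref{rate}) of the reference system. Under $P$, the new strains have the usual distribution, and the copy and the outer regions relax at the rates of the composite system. The composite system is then an ordinary realization of the model.

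Under $Q$, the outer regions relax at the rates of the reference system, so that it is the reference system that is an ordinary realization. The central region of the copy never relaxes. The other regions of the copy relax at unit rate, and their strains are conditioned on
\begin{equation}
{\bf n}_j\cdot\xi_j\cdot{\bf n}_j\ge h({\bf n}_j)-|j|/R
\label{cond}
\end{equation}
If $A$ is the survival of the centre of the copy up to time $t$, then $P(A)=u(t)$ and $Q(A)=1$. There are four contributions to $H$.

(i) By our assumption on the strain distribution, $H_\xi\le C\sum_{0<|j|\le R}[1+\ln(R/|j|)]\le CR^3$.

(ii) Let $\Delta_j$ be the difference between the composite and reference values of $x_j$. An outer region contributes at most $W\Delta_j^2/2$ per unit time while it is unrelaxed. If its distance from $B$ is $r$, summing $|K|$ over $B$ gives $|\Delta_j|\le C\ln(2R/r)$ for $r\le R$ and $|\Delta_j|\le CR^3/r^3$ for $r>R$. At most $C(R+r)^2$ regions lie at distances between $r$ and $r+1$, so the squares of these bounds sum to at most $CR^3$. Each outer region is unrelaxed with probability $u(t')$. By Eq.~(\ref{mean}), their total contribution is at most $CR^3$.

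(iii) A non-central region of the copy is unrelaxed with probability $e^{-t'}$, and then contributes at most $|x_j|+W$ per unit time. Eq.~(\ref{cz}) and translation invariance bound the mean square of each reference shift by $C$. Eq.~(\ref{cz}) also gives $\sum_j\Delta_j^2\le CR^3$. The composite shifts therefore obey $\langle\sum_{j\in B}x_j^2\rangle_Q\le CR^3$. By the Cauchy--Schwarz inequality, these regions contribute at most $CR^3e^{-t'/2}$ per unit time, or $CR^3$ in all.

(iv) The centre contributes $\int_0^t\langle w_0\rangle_Q{\rm d}t'$. Let $X'$ and $Y'$ be the parts of $X_0$ and $Y_0$ that come from outside $B$. The quadratic bound on $\phi$ gives $\langle e^{-X'}\rangle_Q\le C$. Eq.~(\ref{cz}) and translation invariance give $\langle Y'^2\rangle_Q\le Cu(t')$. If $|Y'|\le1$ and the rest of the copy has relaxed, Eqs.~(\ref{log}) and (\ref{cond}) give $x_0\ge3\theta\ln R-C+X'$. Otherwise we use $w_0\le W$. Hence
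\begin{equation}
\langle w_0\rangle_Q\le C\left[R^{-3\theta}+u(t')+R^3e^{-t'}\right]
\end{equation}

Adding the four contributions, we find
\begin{equation}
\ell(t)\le C\left(R^3+tR^{-3\theta}\right)
\label{balance}
\end{equation}
The choice $R=\min(t^{\beta/3},D)$ completes the proof of Eq.~(\ref{main}).

We now calculate $\tau$, under the conditions stated before Eq.~(\ref{sharp}). From here on, constants may also depend on $m$. We first refine Eq.~(\ref{phi}). Let $\psi=\phi-zh$ for $z\ge1$, and $\psi=\phi-z\,{\bf n}\cdot\langle\xi\rangle\cdot{\bf n}$ for $z<1$. In the first range, our assumption on the strains, with $\delta=1/z$, gives $|\psi|\le C(1+\ln z)$. In the second, $|\psi|\le Cz^2$. Now $\Phi(s)$ is $s$ times the sum (\ref{log}) with $R^3=s$, plus $\sum_j\psi({\bf n}_j,s/|j|^3)$. The latter is $s$ times a Riemann sum with mesh $s^{-1/3}$, which converges by these bounds. For $s\to\infty$ with $D^3/s\to\infty$, we obtain
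\begin{equation}
\Phi(s)=s\left[\theta\ln(\theta s)-\theta+\chi\right]+o(s)
\label{asym}
\end{equation}
where
\begin{equation}
\chi\equiv\frac{V_1}{k_BT}=\theta-\theta\ln\theta+b+
\frac13\int{\rm d}\Omega\int_0^\infty\frac{\psi\,{\rm d}z}{z^2}
\label{chi}
\end{equation}
Since $\Phi$ depends on $s$, $J$ and $T$ only through $sJ/k_BT$, the ratio $V_1/J$ is a number fixed by the distribution of $\varepsilon$. We will prove that
\begin{equation}
\ell(t)=(1+o(1))\min_{y>0}\left(y+te^{-\chi}y^{-\theta}\right)
\label{var}
\end{equation}
The minimum lies at $y=(\theta te^{-\chi})^\beta$, and its value gives Eq.~(\ref{sharp}).

We may assume that $\ln L\le C\ln t$. To see this, give each region a Poisson clock of rate $W$, and let it relax with probability $w_i/W$ when the clock rings. Influence spreads only along time-ordered chains of rings with steps no longer than $D$. The probability that a chain of $n$ rings ends at the origin by time $t$ is at most $[(2D+1)^3Wt]^n/n!$. This is below $e^{-t}$ for $n=\lceil e^2(2D+1)^3Wt\rceil$. Up to a negligible error $2e^{-t}$, the value of $u(t)$ is thus the same for all $L>4nD$, and $nD$ is bounded by a power of $t$.

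To bound $\ell$ from below, we fix a small $\delta>0$ and a radius $\rho$. Let $Z_i\ge X_i$ be obtained from $X_i$ by replacing each term with $|j-i|\le\rho$ by its maximum, and let $Z=\max_iZ_i^+$. By Eq.~(\ref{Y}) and Jensen's inequality, the total rate $\Gamma=\sum_{i\in U}w_i$ is at least $|U|e^{-Z}/n_0$, with an integer constant $n_0$ that is independent of $\rho$. Because $h\ge0$, we also have $x_i\le Z_i+C|U|/\rho^3$. We choose $\rho$ so that $Cn_0/\rho^3\le\delta$. Then, for every non-empty $U$,
\begin{equation}
\Gamma\ge g\max(1,|U|/n_0),\qquad g=e^{-Z-\delta}
\end{equation}
At fixed strains, the time $t_*$ of the last event is therefore stochastically bounded by a sum of independent exponential times with these rates, one for each value of $|U|$. The mean of $\exp[(1-\delta)gt_*]$ is at most
\begin{equation}
\prod_{n=1}^{L^3}\left(1-\frac{1-\delta}{\max(1,n/n_0)}\right)^{-1}
\le\delta^{-2n_0}L^{6n_0}
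\end{equation}
Markov's inequality then gives
\begin{equation}
u(t)\le\delta^{-2n_0}t^C\left\langle\exp\left[-(1-\delta)te^{-Z-\delta}\right]\right\rangle
\label{uZ}
\end{equation}

The generating function of $Z_i$ differs from $\Phi$ by $O(\ln s)$ at fixed $\rho$, and so also obeys Eq.~(\ref{asym}). For $y$ equal to any fixed multiple of $t^\beta$, we apply the exponential Markov inequality with $s=y/\theta$ and sum over the $L^3$ regions. This gives
\begin{equation}
{\rm Prob}(Z>\chi+\theta\ln y)\le e^{-y+o(y)}
\label{tail}
\end{equation}
We split the average in Eq.~(\ref{uZ}) at the levels $Z=\chi+\theta\ln y$ given by a finite grid of values of $y/t^\beta$, and use Eq.~(\ref{tail}) at each level. Letting $t\to\infty$, then refining and extending the grid, and finally letting $\delta\to0$, we obtain the lower bound on $\ell$ in Eq.~(\ref{var}).

To bound $\ell$ from above, let $P$ now be the model with the central region forbidden to relax. Then $u(t)=\langle e^{-\Lambda}\rangle_P$, where $\Lambda=\int_0^tw_0\,{\rm d}t'$. Let $y$ be the minimizer in Eq.~(\ref{var}), and set $s=y/\theta$ and $R^3=s/\ln^2t$. We define $Q$ by making two changes to $P$. The strains are weighted by $e^{sX_0-\Phi(s)}$, which leaves them independent, and the regions with $0<|j|\le R$ relax at the rate $W$.

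By convexity, Eq.~(\ref{asym}) gives
\begin{equation}
\langle X_0\rangle_Q=\Phi'(s)=\chi+\theta\ln y+o(1)
\label{X0}
\end{equation}
so that $H_\xi=s\Phi'-\Phi=y+o(y)$. Since $|x_j|\le C\ln t$ in every configuration, the accelerated regions add at most $CR^3\ln t=o(y)$ to $H$. The variance of $X_0$ under $Q$ tends to zero. Indeed, the variance of its $j$th term is at most $C/|j|^6$, and vanishes as the weight concentrates that term at its maximum.

It remains to show that the barrier is built quickly. We now exclude the centre from $U$, which changes $Y_i$ by at most $C$, and put $N=\langle|U|\rangle_Q$. The bound on the decay rate in Eq.~(\ref{jensen}) still holds, because the accelerated rates are at least $w_i$. We use it twice.

First, the weight shifts the mean of $\xi_j$ by at most $C\min(1,s/|j|^3)$. Since $K$ sums to zero, Eq.~(\ref{cz}) gives $\sum_i\langle X_i\rangle_Q^2\le Cs$. While $N\ge s$, the means $\langle X_i\rangle_Q$ therefore contribute at most $(Cs/N)^{1/2}\le C$ to $\overline{X^+}$. The fluctuation $f_i=X_i-\langle X_i\rangle_Q$ is a sum of independent centred terms bounded by $C/r^3$. As in Eq.~(\ref{phi}), $\ln\langle e^{\sigma f_i}\rangle_Q\le C\sigma\ln\sigma$ for large $\sigma$. Eq.~(\ref{cher}), with parameter $\sigma=\ln t$, gives $\overline{f^+}\le C\ln\ln t$. Thus $N$ decays at a rate of at least $(\ln t)^{-C}$ while $N\ge s$, and $N\le s$ at a time $t_1=(\ln t)^C$. We take $t_1\ge\ln^2t$.

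Second, the Cauchy--Schwarz inequality and Eq.~(\ref{asym}) give
\begin{equation}
\ln\langle e^{sX_i}\rangle_Q\le\Phi(2s)-\Phi(s)\le s(\theta\ln s+C)
\end{equation}
By Eq.~(\ref{cher}), $\overline{X^+}\le\theta\ln s+C$ while $N\ge1/t$. Thus $N\le1/t$ at the time $t_2=Cs^\theta\ln t$, which is of order $t^{1-\beta}\ln t$.

The following therefore hold with $Q$-probability tending to one. After $t_1$, all accelerated regions have relaxed and $|U|\le s\ln t$. After $t_2$, the set $U$ is empty. Finally, $X_0$ is within $o(1)$ of the value (\ref{X0}). Between $t_1$ and $t_2$, we split the sum for $Y_0$ at $|j|^3=s\ln t$, and find $|Y_0|\le C\ln(s\ln t/R^3)+C\le C\ln\ln t$. On this event,
\begin{equation}
\begin{split}
\Lambda&\le Wt_1+e^{-X_0}\left[(\ln t)^Ct_2+t\right]\\
&=(1+o(1))\,te^{-\chi}y^{-\theta}
\end{split}
\end{equation}
By Eq.~(\ref{ent}), the event has $P$-probability at least $e^{-y-o(y)}$. This gives the upper bound in Eq.~(\ref{var}) and completes the proof of Eq.~(\ref{sharp}).

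We can now relate $\beta$ to the properties of the liquid. If the events are pure shears with principal strains $\pm\gamma/2$ and 0, and all orientations occur, Eq.~(\ref{beta}) gives
\begin{equation}
k_BT_0=\frac{1+\nu}{3(1-\nu)}\,\frac{v}{d_0^3}\,q_aG\gamma
\end{equation}
If instead they are all aligned with the applied shear, with amplitudes between 0 and $\gamma$, then $\int(n_xn_y)^+{\rm d}\Omega=4/3$ gives $k_BT_0=4J\gamma/9$. As an illustration of the first case, take $V_0=q_aG$, as in the shoving model \cite{shove}, together with $v=d_0^3$, $\nu=1/3$ and $\gamma=0.05$. Then $k_BT_0=V_0/30$, and $\beta$ falls from about 0.9 at $V_0/k_BT=3$ to $1/2$ at $V_0/k_BT=30$, near the glass transition. These values are in the observed range \cite{ngai,phillips}.

Eq.~(\ref{main}) also describes the onset of slow dynamics. The stretched term dominates for $1\le t\le D^{3/\beta}$, and decay is exponential at later times. When the range is comparable to the size of a region, as at high temperature, this window is closed. It opens on cooling, and extends until $\ell$ is of order $D^3$.

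The origin of the stretching can be read from Eq.~(\ref{balance}). A neighbourhood of radius $R$ whose events all compress the centre has probability $\exp(-O(R^3))$, and raises the central barrier by $3k_BT_0\ln R$. Dynamic heterogeneity is thus generated by the interaction, although all regions start with the same barrier. The elastic power $1/r^3$ is essential here. With any faster power law, the shifts $x_i$ would be bounded, and $\ell$ would lie between two constant multiples of $t$.

Among earlier theories, the balance in Eq.~(\ref{balance}) is closest to that in hierarchically constrained models \cite{palmer}. In particular, Buhot and Garrahan obtained an exponent of the form $T/(T+T_0)$ for the asymmetrically constrained Ising chain, from a saddle-point estimate with independently relaxing domains \cite{buhot}. In those models the logarithmic barrier comes from a postulated kinetic rule, whereas here it comes from elasticity. Rigorous stretched exponentials, with exponents fixed by dimension, are known for diffusion among traps \cite{dv} and for a constrained spin chain \cite{spohn}. Doubly exponential tails such as Eq.~(\ref{tail}) are familiar for random harmonic series \cite{mo}. The new step is to show that such a tail governs the interacting dynamics, in which barriers are created by the relaxation itself.

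We note the limits of these results. As in Ref.~\cite{tra}, each region relaxes once and the pressure that it creates persists. We have not treated the repeated rearrangements of a liquid in equilibrium, which could erase the highest barriers. The constants in Eq.~(\ref{main}) are not optimized, and Eq.~(\ref{sharp}) is a long-time law, so a fit to the early decay need not return the same $\beta$. Finally, $\tau$ has essentially Arrhenius form unless the elastic parameters depend on temperature.

In summary, we have shown that activated events coupled by the Eshelby field relax according to the Kohlrausch law, even though that field has zero angular average. The exponent $\beta=T/(T+T_0)$ and the relaxation time follow from the bare barrier, the elastic coupling and the strains of the events.

\end{document}
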